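\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\noindent{\Large\bfseries Edge Lists, Track Layouts, and Leveled Planarity}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\emph{Abstract.} Bannister, Devanny, Dujmovi\'c, Eppstein, and Wood proved that
three classes of graphs coincide: the leveled planar graphs, the bipartite
graphs with a 3-track layout, and the graphs of layered pathwidth at most~1. We
give a short, purely combinatorial proof. List the edges at each track from left
to right; any two lists then agree on the edges they share. A parity count in
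these lists shows that a bipartite 3-track layout can be unwrapped into levels,
and merging the lists of the levels gives the path decomposition. The first step
replaces an induction on the ears of a polygon, and the second replaces a greedy
sweep.

\section{Introduction}

In a \emph{track layout}, the vertices of a graph are distributed among ordered
independent sets, the \emph{tracks}, so that no two edges joining the same two
tracks cross. These layouts arose in the study of three-dimensional grid
drawings~\cite{DMW05,DPW04}. If the tracks form a sequence of \emph{levels}, with
edges only between consecutive levels, then the graph is \emph{leveled planar}.
Bannister, Devanny, Dujmovi\'c, Eppstein, and Wood~\cite{BDDEW} characterized
such graphs in two ways: they are the bipartite graphs that can be laid out on
three tracks, and they are the graphs having a path decomposition and a layering
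in which no bag meets a layer twice. It follows that recognizing 3-track graphs
is NP-complete, which answered a question from~\cite{DPW04}. The characterization
was also used by Dujmovi\'c, Morin, and Yelle~\cite{DMY21} to show that all
3-track graphs have layered pathwidth at most~4.

The proof in~\cite{BDDEW} has two substantial steps. The first shows that an even
cycle in a 3-track layout takes equally many steps in each direction around the
tracks. For this, the cycle is drawn as a polygon on three rays. The two ears
theorem and an analysis of the possible ears supply one that can be collapsed,
and induction finishes the argument. The second step builds a path decomposition
by a greedy sweep, with an auxiliary directed graph on the levels to show that
the sweep never gets stuck.

Here we obtain both steps from one observation: the left-to-right lists of edges
at two tracks agree on their common edges (Lemma~\ref{agree}). For the first
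step, label the edges of the cycle between each pair of tracks
$+1,-1,+1,\dots$ from the left. Since every vertex has degree~2, these labels
turn out to record the directions in which the cycle traverses its edges, and so
the directions cancel (see Section~\ref{sec:tracks}). This needs no planar
embedding, topology, or induction. For the second step, merge the lists of all
the levels into one list, and let each vertex occupy the bags from its first edge
to its last (see Section~\ref{sec:pathwidth}).

The remaining steps are routine and follow~\cite{BDDEW}. We include them so that
the proof of the characterization relies on no outside result. Related earlier
ideas are discussed next to the arguments they concern.

\section{Definitions}

All graphs are finite and simple.

\subsection{Track layouts}

Partition the vertices of a graph into $k$ independent sets, possibly empty, and
order each set linearly; call these sets \emph{tracks}. Edges $uv$ and $u'v'$
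form an \emph{X-crossing} if $u$ precedes $u'$ in one track while $v'$ precedes
$v$ in another. When no X-crossing occurs, we have a \emph{$k$-track layout}. The
least $k$ for which one exists is the \emph{track-number}.

Given a track layout, number the vertices so that the numbers increase along each
track, and compare vertices by their numbers. The \emph{edge list} $L(T)$ of a
track $T$ consists of the edges with an end in $T$, sorted by that end, with ties
broken by the other end.

\begin{lemma}
\label{agree}
For distinct tracks $T$ and $T'$, the edges between $T$ and $T'$ appear in the
same order in $L(T)$ as in $L(T')$.
\end{lemma}

\begin{proof}
Two such edges form no X-crossing, so they can be named $uv$ and $u'v'$ with
$u\leq u'$ in $T$ and $v\leq v'$ in $T'$. Then $uv$ comes first in both lists.
\end{proof}

\subsection{Path decompositions}

A \emph{path decomposition} of $G$ is a sequence $B_1,\dots,B_m$ of vertex sets,
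the \emph{bags}, such that $I(v):=\{j:v\in B_j\}$ is a non-empty interval of
integers for each vertex $v$, and $I(u)\cap I(v)\neq\emptyset$ for each edge
$uv$. A \emph{layering} splits the vertices into \emph{layers} $V_1,\dots,V_h$ so
that the layer indices of adjacent vertices differ by at most~1. The
\emph{layered pathwidth} of $G$ is the minimum of $\max_{i,j}|V_i\cap B_j|$ over
all layerings and path decompositions. Thus it is at most~1 precisely when these
can be chosen so that distinct vertices of the same layer have disjoint
intervals.

\subsection{Leveled planarity}

Following Heath and Rosenberg~\cite{HR92}, a graph is \emph{leveled planar} if it
can be drawn without crossings with its vertices on a sequence of parallel lines,
the \emph{levels}, and each edge a straight segment from one level to the next.
Two segments between the same two lines cross just when their ends come in
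opposite orders, and segments in different strips never cross. We may therefore
regard a leveled planar drawing as a track layout whose tracks $V_1,\dots,V_h$
are such that each edge joins $V_i$ to $V_{i+1}$ for some~$i$. In particular,
Lemma~\ref{agree} applies to levels.

\section{Two characterizations of leveled planarity}

We treat track layouts first and layered pathwidth second.

\subsection{Leveled planarity and three tracks}
\label{sec:tracks}

We begin with the standard way of wrapping levels around three tracks.

\begin{lemma}[\cite{BDDEW}, implicit in \cite{FLW03}]
\label{wrap}
A leveled planar graph is bipartite and has track-number at most~3.
\end{lemma}

\begin{proof}
The even and odd levels give a bipartition. For $j\in\mathbb{Z}_3$, form the
track $T_j$ by concatenating the levels $V_i$ with $i\equiv j\pmod 3$ in order of
increasing~$i$. An edge between $T_j$ and $T_{j+1}$ joins $V_i$ to $V_{i+1}$ for
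some $i\equiv j$. Two such edges with the same $i$ do not cross, by hypothesis.
If their values of $i$ differ, the edge with the smaller value comes first in
both tracks.
\end{proof}

For the converse, fix a 3-track layout and let $t(v)\in\{0,1,2\}$ be the index of
the track containing~$v$. As in~\cite{BDDEW}, give an edge traversed from $u$ to
$v$ the \emph{direction} $\delta(uv)\in\{+1,-1\}$ determined by
\begin{equation}
\label{direction}
t(v)\equiv t(u)+\delta(uv)\pmod 3.
\end{equation}
Note that $\delta(vu)=-\delta(uv)$. For an oriented cycle $C$, write $\delta(C)$
for the sum of the directions of its edges. The next statement is Lemma~3
of~\cite{BDDEW}; its proof is the main simplification offered here.

\begin{lemma}
\label{cycle}
An oriented cycle $C$ in a 3-track layout has $\delta(C)=0$ if its length is
even, and $\delta(C)=\pm3$ if its length is odd.
\end{lemma}

\begin{proof}
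Delete all vertices and edges outside $C$, and form the edge lists. For an edge
$e$, let $r(e)$ count the edges that join the same two tracks as $e$ and precede
it in the list of either track; by Lemma~\ref{agree} it does not matter which.
Label $e$ by $\sigma(e):=(-1)^{r(e)}$. Between each of the three pairs of tracks
the labels read $+1,-1,+1,\dots$, so they add up to $0$ or~$1$. Hence
$0\leq\sum_e\sigma(e)\leq3$.

Let $e=uv$ and $f=vw$ be successive edges of $C$, with $v$ in track $T$. Every
vertex has degree~2, so $e$ and $f$ are next to each other in $L(T)$, and the
number of edges preceding this pair in $L(T)$ is even.
\begin{itemize}
\item If $u$ and $w$ lie in the same track, then $\delta(f)=-\delta(e)$. Also
$r(e)$ and $r(f)$ differ by~1, so $\sigma(f)=-\sigma(e)$.
\item If $u$ and $w$ lie in different tracks, then $\delta(f)=\delta(e)$. Each
edge preceding the pair in $L(T)$ leads to the track of $u$ or to the track of
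$w$, so there are $r(e)+r(f)$ of them. This number is even, so
$\sigma(f)=\sigma(e)$.
\end{itemize}
Thus $\sigma=\delta$ on all of $C$ or $\sigma=-\delta$ on all of $C$, and
therefore $|\delta(C)|\leq3$. Finally, $\delta(C)$ is a multiple of~3 by
\eqref{direction}, and as a sum of terms $\pm1$ it has the parity of the length
of~$C$.
\end{proof}

As observed in~\cite{BDDEW}, $\delta(C)/3$ is a winding number when the tracks
are drawn as rays. So Lemma~\ref{cycle} can also be deduced from the topological
theorem that a simple closed curve winds at most once around a point, although
this leaves the work to that theorem. The same bound governs the clustered
planarity of cycles~\cite{CDPP05,FKMP15}. The labels $\sigma$ are modeled on the
familiar fact that a ray alternately enters and leaves a polygon, and on the
even--odd count used to prove the Jordan curve theorem for polygons~\cite{CR41}.
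On three tracks, the two cases above are all that is needed to establish this
alternation.

\begin{theorem}[\cite{BDDEW}]
\label{tracks}
The leveled planar graphs are precisely the bipartite graphs of track-number at
most~3.
\end{theorem}

\begin{proof}
Lemma~\ref{wrap} gives one inclusion. For the other, take a 3-track layout of a
bipartite graph, and a rooted spanning tree of each component. Put
$\ell(x):=t(x)$ for each root $x$, and $\ell(v):=\ell(u)+\delta(uv)$ whenever $v$
is a child of~$u$. By \eqref{direction}, $\ell(v)\equiv t(v)\pmod3$ for all~$v$.

The identity $\ell(v)-\ell(u)=\delta(uv)$ holds for tree edges, in both
orientations. Any other edge $uv$, followed by the tree path from $v$ to $u$,
forms an even cycle $C$, and Lemma~\ref{cycle} gives
$0=\delta(C)=\delta(uv)+\ell(u)-\ell(v)$. So the identity holds for all edges.
Placing each vertex $v$ on level $\ell(v)$ therefore makes every edge join
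consecutive levels. Each level is a subset of a track, and we order it as in that
track. An X-crossing between levels would be an X-crossing between tracks, so
there is none.
\end{proof}

\subsection{Leveled planarity and layered pathwidth}
\label{sec:pathwidth}

Since only consecutive levels share edges, their lists can be merged one at a
time.

\begin{lemma}
\label{merge}
Given a leveled planar drawing with levels $V_1,\dots,V_h$, the edges can be
arranged in one sequence that contains every $L(V_i)$ as a subsequence.
\end{lemma}

\begin{proof}
Start with $L(V_1)$, and suppose that $L(V_1),\dots,L(V_i)$ have been merged. The
edges of $L(V_{i+1})$ already present are those between $V_i$ and $V_{i+1}$, and
by Lemma~\ref{agree} they are in the right order. Insert the other edges of
$L(V_{i+1})$ in turn, each immediately after its predecessor in that list, or at
the very front if it has no predecessor.
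\end{proof}

\begin{theorem}[\cite{BDDEW}]
\label{pathwidth}
The leveled planar graphs are precisely the graphs of layered pathwidth at
most~1.
\end{theorem}

\begin{proof}
Given a leveled planar drawing, use the levels as layers, and let
$e_1,\dots,e_m$ be the sequence from Lemma~\ref{merge}. Put each non-isolated
vertex into the bags $B_a,\dots,B_b$, where $e_a$ and $e_b$ are its first and last
incident edges. Append a singleton bag for each isolated vertex. Both ends of
$e_j$ lie in $B_j$, so this is a path decomposition. If $u$ precedes $v$ in a
level $V_i$, then all edges at $u$ precede all edges at $v$ in $L(V_i)$, and hence
in $e_1,\dots,e_m$. Thus no bag contains both $u$ and~$v$.

Conversely, take a layering and a path decomposition in which the intervals
$I(v)$ within each layer are disjoint. No edge lies inside a layer, because
adjacent vertices have intersecting intervals. Use the layers as levels, each
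ordered by its intervals. For edges $uv$ and $u'v'$, choose
$j\in I(u)\cap I(v)$ and $j'\in I(u')\cap I(v')$. If $u$ precedes $u'$ in a level
then $j<j'$, and if $v'$ precedes $v$ in a level then $j'<j$. These cannot both
hold, so there is no X-crossing.
\end{proof}

Bannister et al.\ trace the first half of Theorem~\ref{pathwidth} to
\cite[Lemma~1]{DFK08}. The construction above is closer to Biedl's work on
visibility representations, in which vertices are horizontal bars and edges are
vertical segments: place $e_j$ in column~$j$. She obtains such representations
from straight-line drawings by routing the edges orthogonally and removing
zig-zags~\cite{Biedl13}, and in another setting builds them one row at a
time~\cite[Section~3.4]{Biedl22}. Lemma~\ref{merge} is a version of the
row-by-row idea that needs only the edge lists.

Together, Theorems~\ref{tracks} and~\ref{pathwidth} give the full
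characterization.

\begin{corollary}[{\cite[Corollary~7]{BDDEW}}]
\label{main}
If a graph has any one of these properties, then it has all three:
\begin{itemize}
\item it is leveled planar;
\item its layered pathwidth is at most~1;
\item it is bipartite and its track-number is at most~3.
\end{itemize}
\end{corollary}

The hardness results follow as in~\cite{BDDEW}, from the theorem of Heath and
Rosenberg~\cite{HR92} that deciding whether a given graph is leveled planar is
NP-complete.

\begin{corollary}[\cite{BDDEW}]
Deciding whether a graph has layered pathwidth at most~1 is NP-complete, and so
is deciding whether it has track-number at most~3.
\end{corollary}

\begin{proof}
By Corollary~\ref{main}, the first problem is leveled planarity itself. The
second is in NP, with a layout as certificate. Leveled planarity reduces to it by
sending each bipartite graph to itself and every other graph to $K_4$, which
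needs four tracks.
\end{proof}

\end{document}
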